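# Global convergence of Sobolev gradient descent to the Gross–Pitaevskii ground state

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $H^1$ Sobolev gradient method for the Gross–Pitaevskii energy is known to converge to some critical point. Whether it finds the ground state has been open. We prove three results.

1. Above an explicit threshold for the shift in the metric, the method converges to the ground state from every bounded nonnegative initial guess. The error bound is explicit and holds from the first step. It is uniform in the mesh and extends to finite elements of every order on fine meshes. A second bound needs no spectral gap.
2. Some threshold is necessary. For every fixed shift there are a smooth potential and a positive initial guess from which the method converges to an excited state, however small the step.
3. For functions with three real components, the energy has no spurious local minima. The same iteration, with any shift and a random start, then finds the ground state almost surely, at a mesh-independent rate. Two components do not suffice.

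## 1. Introduction

### 1.1 The problem and the method

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded domain, $0\le V\in L^\infty(\Omega)$ and $\beta>0$. The ground state minimizes
$$E(u)=\tfrac12a(u,u)+\tfrac12\int V|u|^2+\tfrac\beta4\int|u|^4\qquad\text{subject to}\quad \int|u|^2=1 .$$
We treat three settings for the space $\mathcal V$, the symmetric form $a$ and the integral $\int$.

**(C) Continuum.** Here $\mathcal V=H_0^1(\Omega)$ and $a(u,v)=\int\nabla u\cdot\nabla v$.

**(M) Monotone schemes.** Here $\mathcal V=\mathbb R^N$, $N\ge2$, the integral is a sum with positive weights, and
$$a(u,u)=\sum_{i<j}\omega_{ij}|u_i-u_j|^2+\sum_i\omega_i|u_i|^2 .$$
All coefficients are nonnegative, the graph $\{\omega_{ij}>0\}$ is connected, and some $\omega_i>0$. Examples are second-order finite differences and lumped $P^1$ elements under the usual angle condition [1].

**(H) General conforming schemes, including high order.** Here $\mathcal V_h\subset H^1_0(\Omega)$ are finite-dimensional spaces indexed by a sequence $h\to0$. The integral is exact or a quadrature with positive weights. We assume the following, also along subsequences.

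- **(H1)** $a_h(v,v)$ is uniformly equivalent to $\|\nabla v\|_{L^2}^2$, the discrete $L^2$ norm is a norm, and every $v\in H_0^1$ is a limit of some $v_h\in\mathcal V_h$.
- **(H2)** If $v_h\rightharpoonup v$ and $z_h\to z$ in $H_0^1$, then $a_h(v_h,z_h)\to a(v,z)$.
- **(H3)** The quadrature errors for $v_1v_2$, $Vv_1v_2$, $V_1v_1v_2$ and $v_1v_2v_3v_4$ are at most $\epsilon_h\prod_i\|\nabla v_i\|_{L^2}$, with $\epsilon_h\to0$. The function $V_1$ is introduced below.

No maximum principle is assumed. Setting (H) contains every convergent Galerkin method with exact integration. For continuous potentials it also contains the $Q^k$ Gauss–Lobatto spectral elements of [1], for every $k$ (see §5).

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm defined by $\int$, and $-\Delta$ for the operator of $a$. Functions may have $m$ real components, on which operators act separately. The usual case is $m=1$. Put
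$$\mathcal S_m=\{u\in\mathcal V^m:\|u\|=1\},\qquad Ru=u/\|u\|,$$
$$A_u=-\Delta+V+\beta|u|^2,\qquad \lambda(u)=(A_uu,u)\le4E(u).$$
Fix $\alpha\ge0$, $0\le V_1\le V$ and $\theta\in[0,1]$, and use the metric
$$B_u=-\Delta+\alpha+V_1+\theta\beta|u|^2,\qquad \|v\|_u^2=(B_uv,v).$$
Sobolev gradient descent with step $\tau$ is $u^{n+1}=T(u^n)$, where
$$T(u)=R(u-\tau g(u)),\qquad g(u)=B_u^{-1}(A_uu-\gamma u),\qquad \gamma=\frac{(u,B_u^{-1}A_uu)}{(u,B_u^{-1}u)}.\tag{1}$$
Thus $(g,u)=0$ and $(A_uu,g)=\|g\|_u^2$.

The case $V_1=0$, $\theta=0$ is the **$H^1$ scheme** of Chen, Lu, Lu and Zhang [1], which inverts only a shifted Laplacian. The case $V_1=V$, $\theta=0$ is the shifted $a_0$ scheme. The case $V_1=V$, $\theta=\tau=1$ is the backward Euler scheme of Bao and Du [8] with time step $1/\alpha$.

In (C) and (M) the following facts are standard [1, 12]. There is a unique positive ground state $\phi$. It belongs to the lowest eigenvalue $\lambda_*$ of $A_\phi$, which is simple. Each $B_u^{-1}$ maps nonzero nonnegative functions to positive ones. Let $\lambda_*+\delta$ be the second eigenvalue of $A_\phi$, and set
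$$\kappa=\frac{\delta}{\alpha+\lambda_*+\delta},\qquad e(u)=E(u)-\min E .$$
For $\beta=0$ and $V_1=V$, scheme (1) is damped inverse iteration, whose asymptotic contraction factor is $1-\tau\kappa$.

### 1.2 Previous results

For the $H^1$ scheme, [1, 2] prove that limit points are critical and that convergence is linear near the ground state. Zheng and Zhang [3] prove that the whole discrete sequence converges to one critical point. Local rates for various metrics are given in [3, 10, 11].

Global convergence to the ground state is known for three methods that invert an operator depending on the iterate:

- the $a_u$ flow, by Henning and Peterseim [5], and in setting (M) by Hauck, Liang and Peterseim [6];
- the damped $J$-method [7];
- the Bao–Du scheme, by Feng, Tang and Wang [9].

In September 2026, Li, Zheng and Zhang [4] obtained the first such result for a method that inverts only a shifted Laplacian. They list the $H^1$ and $a_0$ schemes as unresolved and use a different, splitting, method. Their theorem is for monotone schemes, their step threshold is of order $h$, and their rate is local and not uniform in $h$.

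To our knowledge, none of these discrete-time iterations had an explicit bound on the number of steps needed to reach the ground state. None was known to reach it globally for general high-order elements.

### 1.3 New results

In setting (H), the minimizer $\phi_h$ is unique up to sign for small $h$, and with the right sign $\phi_h\to\phi$ (Lemma 4). In the theorems, $\phi$, $\lambda_*$ and $\kappa$ then denote the continuum quantities.

**Theorem A (explicit global rate).** *Let $u^0\in\mathcal S_1$ be bounded and nonnegative. Put*
$$\Lambda=\max\{\|V\|_\infty,\ \beta\|u^0\|_\infty^2,\ 5E(u^0)\},\qquad D=\int\phi^2\log\frac{\phi}{u^0}.$$
*Let $\alpha\ge10\Lambda$ and $0<\tau\le1$.*

*(a) In (C) and (M), the iterates are positive for $n\ge1$, their energy is nonincreasing, and they converge to $\phi$. For all $n\ge0$,*
$$\|u^n-\phi\|_\phi^2+12\,e(u^n)\le(\alpha+\lambda_*)\exp\Big(D-\frac{\tau\kappa n}{9}\Big),\tag{2}$$
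$$e(u^n)\le\frac{(\alpha+\lambda_*)(D+\frac17)}{\tau(n+1)}.\tag{3}$$
*If $D=\infty$, the corresponding quantity for $u^1$ is finite, and the bounds apply starting from $u^1$.*

*(b) In (H), suppose $D<\infty$, and let normalized $u_h^0\in\mathcal V_h$ converge to $u^0$ in $H_0^1$. There is $h_0>0$ such that, for $h\le h_0$, the iterates converge to $\phi_h$ and*
$$e_h(u_h^n)\le(\alpha+\lambda_*)\exp(D-\tau\kappa n/9)\qquad\text{for all }n\ge0 .$$

Bound (3) does not involve $\delta$, which can be exponentially small for multi-well potentials. The quantity $D$ can be bounded in advance: Jensen's inequality and $\beta\phi^2\le\Lambda$ give
$$D\le2\log\Big((\Lambda/\beta)^{5/4}\int(u^0)^{-1/2}\Big).$$
For finite differences on a box, started from the first Dirichlet eigenvector, both $\Lambda$ and $D$ are therefore bounded independently of $h$.

**Theorem B (a threshold is necessary).** *Consider the $H^1$ scheme on $\Omega=(-1,1)$, with any $\alpha\ge0$ and $0<\beta\le2\pi^2$. There are a smooth $V\ge0$, a function in $\mathcal S_1$ that is positive throughout $\Omega$, a neighbourhood $\mathcal U\subset\mathcal S_1$ of it, and $\tau_0>0$ with the following property. For all $u^0\in\mathcal U$ and $0<\tau\le\tau_0$, the iterates converge to a sign-changing critical point. The same holds in (H) if $u_h^0\to u^0$ and $h$ is small.*

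The second variation on the sphere is
$$Q_u(v)=((A_u-\lambda(u))v,v)+2\beta\int(u\cdot v)^2 .$$
A critical point is *stable* if $Q_u(v)\ge0$ whenever $(u,v)=0$. Every local minimizer is stable.

**Theorem C (three components remove the obstruction).**

*(a) Every stable critical point on $\mathcal S_3$ is a global minimizer $\phi p$, with $p\in\mathbb R^3$ a constant unit vector. This holds in (C) and (M), and in (H), with $\phi_h$, for all small $h$. The analogous statement fails for $m=1$, and in (M) it fails for $m=2$.*

*(b) Let $\alpha\ge0$ and $E_0>0$ be arbitrary. There is $\tau_0>0$ such that the following holds in (C) and (M) for each $0<\tau\le\tau_0$. Let $u^0=R\xi$, where $\xi$ is a nondegenerate centred Gaussian vector in $\mathcal V^3$. Almost surely on the event $E(u^0)<E_0$, the iterates converge to a global minimizer, and for some finite $C_\xi$,*
$$e(u^n)\le C_\xi(1-\tau\kappa/2)^n\qquad(n\ge0).$$

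*(c) In (H), let $\xi$ be such a vector in $H_0^1(\Omega)^3$, and let $u_h^0$ be its normalized $H_0^1$ projection onto $\mathcal V_h^3$. There are deterministic $\tau_0,h_0>0$ such that, for each $0<\tau\le\tau_0$, almost surely on the same event, the conclusion of (b) holds with a single constant $C_\xi$ for all $h\le h_0$ with $E_h(u_h^0)<E_0$.*

Theorem C needs neither positivity nor a large shift. It costs three times as many linear solves per step.

The constant 10 in Theorem A is not optimized, and the small tuned shifts used in [1] lie below the threshold. The constants $h_0$ and $C_\xi$ are not explicit. We do not treat rotating condensates.

**Sources of ideas.** Preserving bounds by a large shift is a familiar stabilization device [19]. Relative entropy to the minimizer is the standard Lyapunov function of mirror descent, and Picone's inequality is used for this problem in [6]. The new ingredient in Theorem A is a Lyapunov function that combines entropy with the Sobolev metric.

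Adding components is a relaxation of Burer–Monteiro type. Our test directions adapt the conformal variations used for harmonic maps [14] and for synchronization on spheres [15, 16]. Those problems prescribe $|u|=1$, whereas here $|u|$ is unknown and may vanish.

## 2. Preliminaries

Expanding the square gives, for $u,v\in\mathcal S_m$,
$$E(v)-E(u)=\tfrac12((A_u-\lambda(u))v,v)+\tfrac\beta4\int(|v|^2-|u|^2)^2.\tag{4}$$
Suppose, in any setting, that $\phi\in\mathcal S_1$ belongs to a simple lowest eigenvalue $\lambda_*$ of $A_\phi$. By (4), the minimizers on $\mathcal S_m$ are exactly the functions $\phi p$ with $|p|=1$, and
$$e(u)=\tfrac12q(u)+\tfrac\beta4\|\sigma\|^2,\qquad q(v):=((A_\phi-\lambda_*)v,v),\qquad \sigma:=|u|^2-\phi^2.\tag{5}$$

Distances and $O(\cdot)$ terms for functions refer to $\|v\|_a=a(v,v)^{1/2}$. On sets of bounded energy, $g$ and its derivative are bounded, since $(u,B_u^{-1}u)\ge\|u\|_u^{-2}$. On such sets, (4) gives for bounded $v$ with $(u,v)=0$
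$$E(R(u+v))=E(u)+(A_uu,v)+\tfrac12Q_u(v)+O(\|v\|_a^3).\tag{6}$$
In (H) these bounds are uniform in $h$, by (H1), (H3) and the Sobolev inequality.

We use the Łojasiewicz–Simon inequality [18]. Let $f$ be real analytic near $0$ in a Hilbert space, with $f'(0)=0$ and $f''(0)$ Fredholm. Then $|f(v)-f(0)|^{1-\vartheta}\le C\|f'(v)\|$ near $0$, for some $\vartheta\in(0,\frac12]$.

**Lemma 1** (compare [3]). *Given $E_0$, there is $\tau_0>0$, independent of $h$ in (H), such that for $\tau\le\tau_0$ and $E(u)<E_0$,*
$$E(Tu)\le E(u)-\tfrac\tau3\|g(u)\|_u^2,\tag{7}$$
*and $T^nu$ converges to a critical point.*

*Proof.* Inequality (7) follows from (6) with $v=-\tau g$. Hence the orbit is bounded and $g(u^n)\to0$.

The orbit has a critical accumulation point $\bar u$. This is clear in finite dimensions. In (C), write
$$-\Delta u^n=(\gamma_n-V-\beta|u^n|^2)u^n+B_{u^n}g(u^n).$$
The first term is bounded in $L^2$, so the right side is precompact in $H^{-1}$.

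The function $v\mapsto E(R(\bar u+v))$ is analytic on the tangent space, and its Hessian at $0$ is the identity plus a compact operator. Put $\varepsilon_n=E(u^n)-E(\bar u)\ge0$. While $u^n$ is near $\bar u$, the Łojasiewicz–Simon inequality and (7) give
$$\|u^{n+1}-u^n\|_a\le C(\varepsilon_n^\vartheta-\varepsilon_{n+1}^\vartheta).$$
Summing shows that an orbit which comes close enough to $\bar u$ stays close and has finite length. ∎

## 3. Proof of Theorem A(a)

We work in (C) or (M). The symbols $\mathbb E$, $\operatorname{Var}$ and $\operatorname{Cov}$ refer to the probability density $\phi^2$. The spectral gap says that
$$q(v)\ge\delta\operatorname{Var}(v/\phi).\tag{8}$$

**Lemma 2.** *Let $y\in\mathcal V$ be positive and $(A_\phi-\lambda_*)y=f$, where $f\in L^2$ and $f\ge-Cy$. Then $J:=\delta\operatorname{Var}\log(y/\phi)$ is finite, and $\int\phi^2f/y\le-J$.*

*Proof.* Suppose $\phi b,\phi c,\phi bc\in\mathcal V$. Subtracting the equation for $\phi$ tested with $\phi bc$ gives
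$$((A_\phi-\lambda_*)\phi b,\phi c)=\mathcal E(b,c),$$
where $\mathcal E(b,c)$ is $\int\phi^2\nabla b\cdot\nabla c$ in (C) and $\sum_{i<j}\omega_{ij}\phi_i\phi_j(b_i-b_j)(c_i-c_j)$ in (M).

Let $w=y/\phi$, and let $w_k$ be $w$ truncated to $[1/k,k]$. The functions $\phi/w_k$, $\phi w/w_k$, $\phi\log w_k$ and $\phi\log^2w_k$ lie in $\mathcal V$, because they are Lipschitz functions of $(y,\phi)$ that vanish at the origin. Therefore
$$\int f\phi/w_k=\mathcal E(w,1/w_k)\le-\mathcal E(\log w_k,\log w_k)\le-\delta\operatorname{Var}\log w_k .$$
The first inequality is an equality in (C). In (M) it holds because truncation is monotone and 1-Lipschitz, and $(s-t)^2/(st)\ge(\log s-\log t)^2$. The second inequality is (8).

Now $f\phi/w_k\ge-C(\phi^2+\phi y)$, and a variance is a double integral of a square. Fatou's lemma applies to both terms and gives the claim. ∎

### Step 1. An invariant set

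Let $\rho=\sqrt{\Lambda/\beta}$ and
$$\mathcal K=\{u\in\mathcal S_1:\ 0\le u\le\rho,\ E(u)\le\Lambda/5\}.$$
Then $u^0\in\mathcal K$. Testing the equation for $\phi$ with $(\phi-\sqrt{\lambda_*/\beta})_+$ gives $\beta\phi^2\le\lambda_*\le\frac45\Lambda$, so $\phi\in\mathcal K$ too.

Fix $u\in\mathcal K$ and write
$$g=g(u),\qquad G=\|g\|_u^2\ge\alpha\|g\|^2,\qquad y=u-g.$$
Let $Z_u=V-V_1+(1-\theta)\beta u^2$, so that $0\le Z_u\le2\Lambda$ and $A_u=B_u-\alpha+Z_u$. Then
$$B_uy=W_uu,\qquad W_u:=\alpha+\gamma-Z_u.\tag{9}$$

The numerator of $\gamma$ is $1-\alpha(u,B_u^{-1}u)+(B_u^{-1}u,Z_uu)$, which is nonnegative. Since $(g,u)=0$,
$$\lambda(u)-\gamma=(B_ug,u)=((B_u-\alpha)g,u)=G-(g,Z_uu).$$
The last expression is at least $G-2\Lambda\sqrt{G/\alpha}\ge-\Lambda^2/\alpha$, and $\lambda(u)\le\frac45\Lambda$. Together with Cauchy–Schwarz for the form $B_u-\alpha$, this gives
$$0\le\gamma\le\Lambda,\qquad |\lambda(u)-\gamma|\le\sqrt{\Lambda G}.\tag{10}$$

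Thus $W_u\ge8\Lambda$ and $y>0$. Moreover $(\Lambda-\beta u^2)u=\beta u(\rho+u)(\rho-u)\le\alpha(\rho-u)$, so
$$W_uu\le(\alpha+\Lambda-\beta u^2)u+\theta\beta u^3\le(\alpha+\theta\beta u^2)\rho .$$
Testing (9) with $(y-\rho)_+$ yields $y\le\rho$. Put
$$\tilde u=u-\tau g=(1-\tau)u+\tau y,\qquad s=\|\tilde u\|=\sqrt{1+\tau^2\|g\|^2}.$$
Then $Tu=\tilde u/s$ takes values in $(0,\rho]$.

To estimate the energy, use (4) and the two bounds
$$((A_u-\lambda(u))\tilde u,\tilde u)\le-2\tau G+\tau^2(G-8\Lambda\|g\|^2),$$
$$\tfrac\beta4\|(Tu)^2-u^2\|^2\le\Lambda\|Tu-u\|^2=2\Lambda(1-s^{-1})\le2\Lambda\tau^2\|g\|^2/s^2 .$$
They give $E(Tu)\le E(u)-\tau G/(2s^2)$. In particular,
$$1-s^{-2}\le\frac{\tau G}{\alpha s^2}\le\frac{2E(u)}{\alpha}\le0.04 .$$
Hence
$$Tu\in\mathcal K,\qquad e(Tu)\le e(u)-0.48\,\tau G.\tag{11}$$

### Step 2. The entropy inequality

Let $\bar\alpha=\alpha+\lambda_*\le1.1\alpha$ and $W=W_\phi=\bar\alpha-Z_\phi$. Then
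$$8\Lambda\le W\le\bar\alpha,\qquad B_\phi=A_\phi-\lambda_*+W,\qquad B_u=B_\phi+\theta\beta\sigma .$$
For positive $v$ define the convex functional
$$\mathcal L(v)=\tfrac12\|v\|_\phi^2-\tfrac12\|\phi\|_\phi^2-\int W\phi^2\log\frac v\phi=\tfrac12q(v)+\int W\phi^2\chi(v/\phi),$$
where $\chi(w)=\frac12(w^2-1)-\log w\ge\frac12(w-1)^2$. Thus
$$\tfrac12\|v-\phi\|_\phi^2\le\mathcal L(v)\le\tfrac12q(v)+\bar\alpha\,\mathbb E\chi(v/\phi).\tag{12}$$

By (9), $(A_\phi-\lambda_*)y=W_uu-(W+\theta\beta\sigma)y$. Lemma 2 gives
$$\int\phi^2\Big(\frac{W_uu}{y}-W\Big)\le\theta\beta\int\phi^2\sigma-J,\qquad J=\delta\operatorname{Var}\log(y/\phi)<\infty .\tag{13}$$
In particular $\log(y/\phi)$ is integrable against $\phi^2$. Since $Tu\ge\tau y/s$, this proves the assertion about $D=\infty$. From now on assume $\mathcal L(u)<\infty$.

Put $t=W_u-W=\gamma-\lambda_*-(1-\theta)\beta\sigma$ and split
$$\log\frac uy=\log\frac{W_uu}{Wy}-\log\Big(1+\frac tW\Big).$$
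Bound the first term using $\log x\le x-1$ and (13). Bound the second using
$$-W\log(1+t/W)\le-t+\frac{t^2}{2\min(W,W_u)} .$$
The result is
$$\int W\phi^2\log\frac uy\le\lambda_*-\gamma+\beta\int\phi^2\sigma-J+\frac{\|\phi t\|^2}{16\Lambda}.$$
For the quadratic part of $\mathcal L$,
$$\tfrac12\|y\|_\phi^2-\tfrac12\|u\|_\phi^2=\gamma-\lambda(u)+\theta\beta\int\sigma gu+\tfrac12\|g\|_\phi^2 .$$
Write $q=q(u)$ and $S=\beta\|\sigma\|^2$. Then
$$\lambda(u)-\lambda_*=q+\beta\int\sigma u^2=q+S+\beta\int\sigma\phi^2.\tag{14}$$
When we add the two parts of $\mathcal L$, the multiplier $\gamma$ cancels:
$$\mathcal L(y)-\mathcal L(u)\le-J-q-S+\theta\beta\int\sigma gu+\tfrac12\|g\|_\phi^2+\frac{\|\phi t\|^2}{16\Lambda}.$$

The three error terms satisfy
$$\Big|\beta\int\sigma gu\Big|\le\sqrt{SG/10}\le\frac S{10}+\frac G4,\qquad \|g\|_\phi^2\le G+\Lambda\|g\|^2\le1.1\,G,$$
$$\|\phi t\|\le|\gamma-\lambda(u)|+|\lambda(u)-\lambda_*|+\beta\|\phi\sigma\|\le\sqrt\Lambda\,(\sqrt G+\sqrt q+2\sqrt S).$$
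The last line uses (10), (14) and $q\le2e(u)\le\Lambda$. It implies $\|\phi t\|^2\le6\Lambda(G+q+S)$. We conclude that
$$X:=\mathcal L(u)-\mathcal L(y)+2G\ \ge\ J+\tfrac12(q+S+G)\ \ge\ e(u).\tag{15}$$

### Step 3. The bound without a gap

By convexity, $\mathcal L(\tilde u)\le\mathcal L(u)-\tau X+2\tau G$. Normalizing $\tilde u$ increases $\mathcal L$ by at most $\bar\alpha\log s\le0.55\,\tau G$. By (11), the functional $\Psi=\mathcal L+6e$ therefore satisfies
$$\Psi(Tu)\le\Psi(u)-\tau X.\tag{16}$$
By (12) and (5),
$$\Psi(u^0)\le\bar\alpha D+7e(u^0)\le\bar\alpha(D+\tfrac17).$$
Summing (16) gives $\tau\sum_{k\le n}e(u^k)\le\Psi(u^0)$. Since $e(u^k)$ is nonincreasing, (3) follows.

### Step 4. Exponential decay

We claim that
$$X\ge\tfrac\kappa9\min\{\Psi(u),\bar\alpha\}.\tag{17}$$
If $X>\delta/8$, this holds because $\delta\ge\kappa\bar\alpha$. So suppose $X\le\delta/8$.

We have $q(g)\le a(g,g)+2\Lambda\|g\|^2\le G$. Hence $q(y)\le2(q+G)\le4(X-J)$. Put $w=y/\phi$, $c=\mathbb Ew$ and $\nu=\operatorname{Var}w$. By (8),
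$$\nu\le4(X-J)/\delta\le\tfrac12,\qquad c^2=\|y\|^2-\nu\ge1-\nu .$$
Jensen's inequality $\mathbb E(w\log w)\ge c\log c$ now gives
$$-\mathbb E\log w\le-\log c+\frac{\operatorname{Cov}(w,\log w)}c\le\nu+\sqrt{2\nu J/\delta}\le\tfrac32\nu+\frac J\delta\le\frac{6X}\delta .$$
Since $\mathbb E\chi(w)=\frac12\|g\|^2-\mathbb E\log w$, inequality (12) yields $\mathcal L(y)\le2X+0.55\,G+6\bar\alpha X/\delta$. Consequently
$$\Psi(u)=\mathcal L(y)+X-2G+6e(u)\le9X+6\bar\alpha X/\delta\le9X/\kappa ,$$
which proves (17).

Let $x_n=\Psi(u^n)/\bar\alpha$. Then $x_{n+1}\le x_n-\frac{\tau\kappa}9\min(x_n,1)$. Define $\ell(x)=\log x$ for $x\le1$ and $\ell(x)=x-1$ for $x\ge1$. This function is increasing and concave, with $\ell'(x)=1/\min(x,1)$. As long as $x_n>0$, it follows that
$$\log x_n\le\ell(x_n)\le\ell(x_0)-\frac{\tau\kappa n}9\le D-\frac67-\frac{\tau\kappa n}9 .$$
Finally, $2\Psi(u)\ge\|u-\phi\|_\phi^2+12e(u)$ and $2\exp(-6/7)<1$. This proves (2). ∎

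## 4. The landscape with three components

We prove Theorem C(a) in (C) and (M). For $x\in\mathbb R^3$ define the matrix
$$\Phi(x)=|x|I-\frac{xx^{\top}}{|x|},\qquad\Phi(0)=0.$$
Then $\Phi(x)x=0$ and $\operatorname{tr}\Phi(x)=2|x|$. In the Frobenius norm, $|\Phi(x)|^2=2|x|^2$. If $c$ is the cosine of the angle between $x$ and $x'$, then
$$\operatorname{tr}\big(\Phi(x)\Phi(x')\big)=|x||x'|(1+c^2)\ge2\,x\cdot x'.$$
Hence
$$|\Phi(x)-\Phi(x')|^2\le2|x-x'|^2.\tag{18}$$

Let $u\in\mathcal S_3$ be a stable critical point, and put $L=A_u-\lambda(u)$, so that $Lu=0$. Let $v_1,v_2,v_3$ be the columns of $\Phi(u)$. By (18) they lie in $\mathcal V^3$, and $\sum_ja(v_j,v_j)\le2a(u,u)$. Pointwise, $u\cdot v_j=0$ and $\sum_j|v_j|^2=2|u|^2$. So each $v_j$ is tangent, and
$$\sum_jQ_u(v_j)=\sum_j(Lv_j,v_j)\le2(Lu,u)=0 .$$

By stability, each $v_j$ lies in the kernel of $Q_u$ on the tangent space. Since $u\cdot v_j=0$, this says that $(Lv_j,z)=0$ for all tangent $z$. Also $(Lv_j,u)=(v_j,Lu)=0$. Thus $L$ annihilates every entry of $\Phi(u)$. Taking the trace gives
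$$L|u|=0 .$$
A nonzero nonnegative eigenfunction cannot be orthogonal to the positive principal eigenfunction of $A_u$. So $\lambda(u)$ is the lowest eigenvalue, and (4) shows that $u$ is a global minimizer. ∎

**Failure for $m=2$.** Take $V=0$ and the five-point Laplacian with unit spacing on a $3\times3$ interior grid whose centre is a Dirichlet node. The eight remaining nodes form a cycle, and
$$a(u,u)=\sum_j|u_{j+1}-u_j|^2+2\sum_j|u_j|^2 .$$
Identify $\mathbb R^2$ with $\mathbb C$. The state $u_j=8^{-1/2}\exp(ij\pi/4)$ is critical, and it is not of the form $\phi p$.

For $v_j=\exp(ij\pi/4)(x_j+iy_j)$, direct expansion gives
$$Q_u(v)\ge\frac1{\sqrt2}\sum_j(y_{j+1}-y_j)^2+\sqrt2\sum_jx_j(y_{j+1}-y_{j-1})+\frac\beta4\sum_jx_j^2 .$$
By Cauchy–Schwarz this is nonnegative for $\beta>8\sqrt2$. It vanishes only in the direction of a global phase rotation.

## 5. High-order discretizations

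**Verification of (H1)–(H3).** Take $P^k$ or $Q^k$ elements on shape-regular affine meshes of a polytope, with $V,V_1\in C(\overline\Omega)$. Use a fixed reference quadrature with positive weights that is exact on the shape functions and whose nodes determine them. The Gauss–Lobatto rule for $Q^k$ qualifies. Norm equivalence on the reference cell and standard approximation give (H1).

Let a bar denote the cell average. The rule is exact for $\nabla v\cdot\overline{\nabla z}$, so
$$|a_h(v,z)-a(v,z)|\le C\|\nabla v\|_{L^2}\|\nabla z-\overline{\nabla z}\|_{L^2}.$$
The last factor tends to zero along strongly convergent sequences. This gives (H2).

By scaling, the quadrature error for a piecewise polynomial $f$ of bounded degree is at most $Ch\|\nabla f\|_{L^1}$. With $H^1\subset L^6$ this gives (H3) for the polynomial terms. For the potential terms, replace $V$ and $V_1$ by cellwise constants and use uniform continuity.

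We now assume only (H1)–(H3). By (H3) and Rellich's theorem, all lower-order terms pass to the limit under weak $H_0^1$ convergence.

**Lemma 3.**

*(i) If $v_h\rightharpoonup v$, then $\liminf a_h(v_h,v_h)\ge a(v,v)$.*

*(ii) Suppose $u_h\rightharpoonup u$, and linear functionals $f_h$ satisfy $f_h(v_h)\to f(v)$ whenever $v_h\rightharpoonup v$. Then $B_{u_h}^{-1}f_h\to B_u^{-1}f$ strongly.*

*(iii) If normalized $u_h\to u$ strongly, then $E_h(u_h)\to E(u)$ and $T_hu_h\to Tu$ strongly.*

*Proof.* For (i), take $z_h\to v$ and use $a_h(v_h,v_h)\ge2a_h(v_h,z_h)-a_h(z_h,z_h)$.

For (ii), take $z_h\to B_u^{-1}f$. The functionals $f_h-B_{u_h}z_h$ tend to zero along every weakly convergent subsequence of test functions. So their norms tend to zero, and uniform coercivity gives the claim.

Part (iii) follows from (H2) and from (ii) applied to the two solves in (1). ∎

**Lemma 4.** *For small $h$, every stable critical point on the discrete $\mathcal S_3$ is a minimizer $\phi_hp$. The function $\phi_h$ belongs to the simple lowest eigenvalue $\lambda_h$ of $A_{\phi_h}$. With a suitable sign, $\phi_h\to\phi$ strongly. Moreover $\lambda_h\to\lambda_*$, and the spectral gap satisfies $\liminf\delta_h\ge\delta$.*

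*Proof.* Let $u_h$ be any sequence of stable critical points, and put $\lambda_h=\lambda(u_h)$. Fix normalized scalar functions $\psi_h$ that are bounded in $H^1_0$. Choose a unit vector $p_h$ orthogonal to $\int\psi_hu_h$. Then $\psi_hp_h$ is tangent. Since $\beta\int|u_h|^4\le\lambda_h$,
$$0\le Q_{u_h}(\psi_hp_h)\le C-\lambda_h+3\beta\int|u_h|^2\psi_h^2\le C-\lambda_h+C\sqrt{\lambda_h}.$$
Thus $\lambda_h$ and $\|u_h\|_a$ are bounded.

Along a subsequence, $u_h\rightharpoonup u$ and $\lambda_h\to\lambda$, where $u\in\mathcal S_3$ and $A_uu=\lambda u$. Given a tangent vector $v$ at $u$, choose $v_h\to v$. The discrete tangent vectors $v_h-(v_h,u_h)u_h$ also converge strongly to $v$, so $Q_u(v)\ge0$. By §4, $u=\phi p$ and $\lambda=\lambda_*$.

We finish with a min–max argument, as in [13] for linear elements. The second scalar eigenvalue of $A_{u_h}$ is at least
$$\min\Big\{(A_{u_h}v,v):\ v\in\mathcal V_h,\ \|v\|=1,\ \int_\Omega v\phi\,dx=0\Big\}.$$
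By weak compactness and Lemma 3(i), these minima have lower limit at least $\lambda_*+\delta$. So $\lambda_h$ is eventually the lowest eigenvalue and is simple. Hence $u_h$ is a scalar function $\phi_h$ times a unit vector, and it is a minimizer by (4).

The sequence was arbitrary, so these conclusions hold for all small $h$. Strong convergence follows by applying Lemma 3(ii) to the equation for $\phi_h$, written in the form (9). ∎

This proves Theorem C(a) in (H).

**Lemma 5.** *There is $r>0$, independent of small $h$ in (H), with the following property. If $u\in\mathcal S_m$ and $e(u)\le r$, then $u$ lies within $O(\sqrt{e(u)})$ of a minimizer, and $\|g(u)\|_u^2\ge\frac32\kappa\,e(u)$. If (7) also holds, then*
$$e(Tu)\le(1-\tau\kappa/2)\,e(u).\tag{19}$$

*Proof.* Write $e=e(u)$ and $u=\phi p+z$, where $p=\int\phi u\in\mathbb R^m$. The gap and (5) give
$$\|z\|_\phi^2\le q(z)+(\alpha+\lambda_*)\|z\|^2\le q(z)/\kappa\le2e/\kappa .$$
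Also $1-|p|^2=\|z\|^2=O(e)$. This proves the first claim.

The vector $v=u-\phi p/|p|^2=z+O(e)$ is tangent, and
$$2u\cdot v=\sigma+|v|^2+(1-|p|^{-2})\phi^2 .$$
Since $\|\sigma\|=O(\sqrt e)$, we obtain
$$(B_ug,v)=(A_uu,v)=q(z)+\beta\int\sigma\,u\cdot v=2e+O(e^{3/2}),$$
$$\|v\|_u^2\le2e/\kappa+O(e^{3/2}).$$
Cauchy–Schwarz yields $\|g\|_u^2\ge2\kappa e\,(1-O(\sqrt e))$.

In (H), apply the same argument with $\phi_h$. By Lemma 4 the constants are uniform and $\liminf\kappa_h\ge\kappa$. ∎

**Proof of Theorem A(b).** We first show that (7) holds for all $\tau\le1$ when $e_h(u)\le r$, provided $r$ and $h$ are small. Such a $u$ lies within $O(\sqrt r)+o(1)$ of $\pm\phi$, and $g(u)=O(\sqrt{e_h(u)})$. We have
$$Q_u(g)\le\|g\|_u^2+\int(V+3\beta u^2-\alpha)g^2 .$$
In the last term, replace the quadrature by the exact integral and $u^2$ by $\phi^2$. By (H3) this costs $(O(\sqrt r)+o(1))\|g\|_u^2$. The resulting integral is nonpositive, because $V+3\beta\phi^2\le4\Lambda\le\alpha$. So (6) gives (7), and hence (19).

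By part (a), choose $n_0$ so that the continuum iterate $u^{n_0}$ is as close to $\phi$ as we wish, with $e(u^{n_0})<r$. By Lemmas 3 and 4, $u_h^n\to u^n$ and $e_h(u_h^n)\to e(u^n)$ for $n\le n_0$. The factor 12 in (2) leaves room, so the claimed bound holds for these $n$ when $h$ is small.

For $n>n_0$ the bound follows from (19), since $1-\tau\kappa/2\le\exp(-\tau\kappa/9)$. The remaining steps have total length $O(e_h(u_h^{n_0})^{1/2})$. The limit is therefore $\phi_h$ and not $-\phi_h$. ∎

## 6. Random initialization: proof of Theorem C(b) and (c)

We adapt the saddle-avoidance argument of [17] so that it also works in infinite dimensions. The infinite-dimensional case is what gives uniformity in $h$.

On the open set $U=\{x\in\mathcal V^3\setminus\{0\}:E(Rx)<E_0\}$ define $\hat T(x)=\|x\|\,T(Rx)$. Its derivative is $I+O(\tau)$. Decrease $\tau_0$ in Lemma 1 so that $\|\hat T'-I\|\le\frac12$ on $U$, uniformly in $h$. Then $\hat T:U\to U$ is a local diffeomorphism.

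Call a set *thin* if some nonempty open cone contains no difference of two of its points. We need three facts.

**Thin sets have probability zero.** The closure of a thin set is thin, so we may assume it is closed. Its cone contains a finite linear combination $v$ of eigenvectors of the covariance of $\xi$. We can then write $\xi=\xi'+\zeta v$, where $\zeta$ is a nondegenerate real Gaussian independent of $\xi'$. Each line parallel to $v$ meets the set at most once. Fubini's theorem gives the claim.

**The preimage of a thin set is a countable union of thin sets.** Let $\mathcal C$ be the cone and $x_0\in U$. Choose $v$ with $\hat T'(x_0)v\in\mathcal C$. If $x,x'$ are near $x_0$ and the direction of $x-x'$ is near that of $v$, then $\hat Tx-\hat Tx'\in\mathcal C$. So the preimage is thin near $x_0$. By separability, countably many such neighbourhoods cover $U$.

**The points that stay near an unstable critical point form a thin set.** Let $u\in U\cap\mathcal S_3$ be an unstable critical point, and let $x_0$ be a positive multiple of $u$. The derivative $\hat T'(x_0)$ fixes $u$. On the tangent space it equals $I-\tau\mathcal H$, where $\mathcal H$ represents $Q_u$ in the metric $B_u$.

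The operator $\mathcal H$ is self-adjoint, equals the identity plus a compact operator, and has a negative eigenvalue. So there are an equivalent Hilbert norm $|\cdot|$, a nonzero spectral projection $P$ and a number $\eta>0$ with the following property. The operator $\hat T'(x_0)$ expands the range of $P$ by at least $1+2\eta$, and it has norm at most 1 on the orthogonal complement.

Choose a ball about $x_0$ on which $\hat T-\hat T'(x_0)$ has Lipschitz constant at most $\eta/2$. Suppose two points of the ball have a difference $z$ with $|Pz|>|(I-P)z|$. The difference $z^+$ of their images satisfies
$$|Pz^+|>(1+\eta)|Pz|>|(I-P)z^+| .$$
The two orbits therefore cannot both stay in the ball forever. This proves the third fact.

Countably many such balls cover all positive multiples of unstable critical points in $U$. An orbit converging to one of these points eventually stays in one of the balls. By the three facts, the set of its possible starting points has probability zero.

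By Lemma 1 and Theorem C(a), almost every orbit in $U$ thus converges to a multiple of a minimizer. Inequality (19) then gives (b).

For (c), intersect the events of full probability for the continuum problem and for the countably many meshes $h\le h_0$. Here $h_0$ comes from Lemmas 4 and 5, and each projection of $\xi$ is again a nondegenerate Gaussian.

Choose $n_0(\xi)$ with $e(u^{n_0})<r$. By Lemmas 3 and 4, $e_h(u_h^{n_0})<r$ for all but finitely many $h$. For these meshes, (19) gives a common constant. Each remaining mesh $h\le h_0$ satisfies (19) from some index on. Take the largest of the finitely many constants. ∎

## 7. Proof of Theorem B

We place a high barrier at $x=0$. The flow quickly removes the value at the barrier. Because the metric is nonlocal, this pushes the function below zero in one of the two wells.

Let $F$ be the energy with $V=0$. We first study $F_K(u)=F(u)+\frac K2u(0)^2$, which corresponds to the point potential $K\delta_0$. Put
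$$f_\pm=\sqrt2\,|\sin\pi x|\,\mathbf 1_{\{\pm x>0\}},\qquad \Gamma=\{u\in\mathcal S_1:(u,f_+)(u,f_-)=0\}.$$
Let $\psi$ be the positive ground state of $F$ on $(-1,0)$, extended by zero. Let $\mu$ be its eigenvalue and $L=-\Delta+\beta\psi^2-\mu$. Then
$$\pi^2<\mu=4F(\psi)-\|\psi'\|^2\le4F(f_-)-\pi^2=\pi^2+\tfrac32\beta\le4\pi^2 .$$

### Step 1. An energy barrier

Suppose $u\in\mathcal S_1$, $u(0)=0$ and $(u,f_+)=0$. The contribution of $(-1,0)$ to $(Lu,u)$ is nonnegative, because $\psi$ is the principal eigenfunction there. The contribution of $(0,1)$ is nonnegative, because $\mu\le4\pi^2$. So $F(u)\ge F(\psi)$ by (4). By reflection, the same holds if $(u,f_-)=0$ instead.

Fix $f_0\in H_0^1$ with $f_0(0)=1$ and $(f_0,f_\pm)=0$. Let $K$ be large, and let $u\in\Gamma$ satisfy $F_K(u)\le F(\psi)$. Applying the previous bound to $R(u-u(0)f_0)$ gives
$$F_K(u)\ge F(\psi)-C|u(0)|+\tfrac K2u(0)^2 .$$
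Hence
$$\inf_\Gamma F_K\ge F(\psi)-C/K.\tag{20}$$

### Step 2. A positive initial value

Let $N(u)$ be the Riemannian gradient of the map $u\mapsto u(0)$. It has the form $(-\Delta+\alpha)^{-1}(\delta_0-c(u)u)$ with a scalar $c(u)$. It is nonzero, so $N(u)(0)=\|N(u)\|_u^2>0$. Put
$$\zeta(u)=N(u)/N(u)(0),\qquad\zeta=\zeta(\psi).$$

The function $\zeta$ is Lipschitz, is orthogonal to $\psi$, and equals 1 at $x=0$. On $(0,1)$ it solves $\zeta''=\alpha\zeta$, and it vanishes at $x=1$. So $\zeta\ge c(1-x)$ there, with $c>0$. Fix $\varepsilon>0$ such that $\zeta-\varepsilon f_+>0$ on $[0,1)$, and set
$$u_s=R\big(\psi+s(\zeta-\varepsilon f_+)\big)=\psi+s(\zeta-\varepsilon f_+)+O(s^2).$$

For small $s>0$ this function is positive throughout $\Omega$. On $[0,1)$ this follows from the choice of $\varepsilon$. Just to the left of $0$ we have $\zeta>0$. On the rest of $(-1,0)$ we have $\psi\ge c(1+x)$ and $|\zeta|\le C(1+x)$.

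### Step 3. The flow enters a trap

Take $K=s^{-4}$. Run the gradient flow of $F_K$ from $u_s$ for $0\le t\le s^2$, and let $\eta(t)$ be the value of $u(t)$ at $x=0$. While $u(t)$ stays in a small fixed ball about $\psi$,
$$\dot u=-K\eta N(u)+O(1),\qquad \dot\eta=-K\eta\,N(u)(0)+O(1),\qquad N(u)(0)\ge c>0,$$
with constants independent of $s$. Hence
$$|\eta(t)|\le s\exp(-cKt)+C/K,\qquad \int_0^t(\|\dot u\|_a+|\dot\eta|)=O(s).$$
So $u(t)=\psi+O(s)$ stays in the ball up to time $s^2$.

The two differential equations also give $\dot u=\dot\eta\,\zeta(u)+O(1)$. We integrate this, using $\eta(0)=s+O(s^2)$. The endpoint $\bar u=u(s^2)$ satisfies
$$z:=\bar u-\psi=-s\varepsilon f_++O(s^2),\qquad z(0)=O(s^4).$$
Now $(L\psi,z)=\psi'(0^-)z(0)=O(s^4)$ and $Kz(0)^2=O(s^4)$. Since $\psi f_+=0$, we also have $\bar u^2-\psi^2=O(s^2)$. Identity (4) therefore gives
$$F_K(\bar u)=F(\psi)-\tfrac12\varepsilon^2(\mu-\pi^2)s^2+O(s^3).$$
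Compare this with (20), where $1/K=s^4$. For a small fixed $s$,
$$F_K(\bar u)<\inf_\Gamma F_K,\qquad (\bar u,f_-)>0>(\bar u,f_+).\tag{21}$$

### Step 4. Smooth potential and discrete steps

Replace $K\delta_0$ by a smooth $V\ge0$ of integral $K$, supported in $[-\varrho,\varrho]$. As bilinear forms on $H_0^1$, the two potentials differ by $O(K\sqrt\varrho)$ in norm. So for small $\varrho$, the strict inequalities (21) hold for $E$ and its flow.

Scheme (1) is a consistent one-step approximation of this flow. Hence there are a neighbourhood $\mathcal U$ of $u_s$ and a number $b<\inf_\Gamma E$ with the following property. For $u^0\in\mathcal U$ and small $\tau$, iterate number $\lceil s^2/\tau\rceil$ has energy below $b$ and the signs in (21).

By Lemma 1, later steps do not increase the energy, and they have length $O(\tau)$. If one of the two signs were lost, the normalized segment between consecutive iterates would meet $\Gamma$ at energy at most $b+O(\tau)$. This is impossible for small $\tau$.

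The iterates therefore converge to a critical point $u$ with $(u,f_-)\ge0\ge(u,f_+)$ and $E(u)\le b$. Since $u\notin\Gamma$, both inequalities are strict, and $u$ changes sign.

In (H), define $\Gamma_h$ on the discrete sphere using the exact pairings with $f_\pm$. Lemma 3(i) gives $\liminf_h\inf_{\Gamma_h}E_h\ge\inf_\Gamma E$. Lemma 3(iii) transfers the first $\lceil s^2/\tau\rceil$ steps. The same trapping argument then applies for small $h$. ∎

Finally, minimize $E$ over the weakly closed set $\{u\in\mathcal S_1:(u,f_-)\ge0\ge(u,f_+)\}$. The minimizer has energy below $b$, so it does not lie on $\Gamma$. It is therefore a sign-changing local minimizer. This proves the failure for $m=1$ and completes the proof of Theorem C.

## References

1. Z. Chen, J. Lu, Y. Lu, X. Zhang, *Fully discretized Sobolev gradient flow for the Gross–Pitaevskii eigenvalue problem*, arXiv:2403.06028.
2. Z. Chen, J. Lu, Y. Lu, X. Zhang, *On the convergence of Sobolev gradient flow for the Gross–Pitaevskii eigenvalue problem*, SIAM J. Numer. Anal. 62 (2024); arXiv:2301.09818.
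3. S. Zheng, X. Zhang, *Riemannian Hessian analysis of Sobolev gradient flows for the Gross–Pitaevskii ground state problem*, arXiv:2610.12833.
4. J. Li, S. Zheng, X. Zhang, *Global convergence of an efficient splitting method for the defocusing Gross–Pitaevskii ground state problem*, arXiv:2609.13509.
5. P. Henning, D. Peterseim, *Sobolev gradient flow for the Gross–Pitaevskii eigenvalue problem: global convergence and computational efficiency*, SIAM J. Numer. Anal. 58 (2020), 1744–1772.
6. M. Hauck, Y. Liang, D. Peterseim, *Positivity preserving finite element method for the Gross–Pitaevskii ground state: discrete uniqueness and global convergence* (2024).
7. R. Altmann, P. Henning, D. Peterseim, *The J-method for the Gross–Pitaevskii eigenvalue problem*, Numer. Math. 148 (2021), 575–610.
8. W. Bao, Q. Du, *Computing the ground state solution of Bose–Einstein condensates by a normalized gradient flow*, SIAM J. Sci. Comput. 25 (2004), 1674–1697.
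9. Feng, Tang and Wang (2025), on energy dissipation and global convergence of the discrete normalized gradient flow; cited as described in [4, §1.2].
10. P. Henning, *The dependency of spectral gaps on the convergence of the inverse iteration for a nonlinear eigenvector problem*, Math. Models Methods Appl. Sci. 33 (2023).
11. Z. Feng, Q. Tang, *On preconditioned Riemannian gradient methods for minimizing the Gross–Pitaevskii energy functional: algorithms, global convergence and optimal local convergence rate*, arXiv:2510.13516.
12. E. Cancès, R. Chakir, Y. Maday, *Numerical analysis of nonlinear eigenvalue problems*, J. Sci. Comput. 45 (2010), 90–117.
13. T. Chu, M. Zhang, *Numerical analysis of linear finite element methods for the Gross–Pitaevskii eigenvalue problem*, arXiv:2610.41715.
14. P.-F. Leung, *On the stability of harmonic maps*, Lecture Notes in Math. 949, Springer, 1982.
15. J. Markdahl, J. Thunberg, J. Gonçalves, *Almost global consensus on the n-sphere*, IEEE Trans. Automat. Control 63 (2018).
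16. A. D. McRae, N. Boumal, *Benign landscapes of low-dimensional relaxations for orthogonal synchronization on general graphs*, arXiv:2307.02941.
17. J. D. Lee, M. Simchowitz, M. I. Jordan, B. Recht, *Gradient descent converges to minimizers*, arXiv:1602.04915.
18. P. M. N. Feehan, M. Maridakis, *Łojasiewicz–Simon gradient inequalities for analytic and Morse–Bott functions on Banach spaces*, J. Reine Angew. Math. 765 (2020).
19. Q. Du, L. Ju, X. Li, Z. Qiao, *Maximum bound principles for a class of semilinear parabolic equations and exponential time-differencing schemes*, SIAM Rev. 63 (2021).
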